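\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tcp}{\widetilde{\mathcal{P}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iop}{\mathbf{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[One Fermi Variety Determines the Potential]{A Single Fermi Variety Determines a Generic Periodic Potential on $\Z^d$}
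\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discrete Schr\"odinger operators on $\Z^d$, $d\geq 3$, with pairwise coprime periods $q_1,\ldots,q_d\geq 3$. Our main theorem states that a generic potential is determined, up to translation and reflection, by its Fermi variety at one energy. Uniqueness holds among all complex potentials with the same periods. At most finitely many energies are excluded when $d=3$, and none when $d\geq 4$. We deduce that almost any $q_1\cdots q_d+1$ points of a real Fermi surface determine the potential, and we give an application to decorated lattices.
\end{abstract}

\maketitle

\section{Introduction}

The Bloch and Fermi varieties of periodic Schr\"odinger operators have been studied closely in recent years, and much of this work concerns irreducibility. For the operator $\Delta+V$ on $\Z^d$, irreducibility of Fermi varieties was proved in low dimensions by B\"attig \cite{B} and by Gieseker, Kn\"orrer and Trubowitz \cite{GKT}, and in all dimensions $d\geq3$ by Liu \cite{L1}. Fillman, Liu and Matos \cite{FLM} treated graphs with several vertices in the fundamental cell. These results bear on embedded eigenvalues \cite{KV,L1}, on band edges \cite{L1}, and on inverse problems \cite{GKT,L2}; see \cite{Ku} for a survey. For inverse problems, irreducibility means that a small piece of a real Fermi surface determines the whole complex variety. This paper is about the next question: does that variety determine the operator?

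When the data consist of the Fermi varieties at \emph{all} energies, that is, of the Bloch variety, the question is about forty years old. It was studied by Eskin, Ralston and Trubowitz \cite{ERT} in the continuum and by Kappeler \cite{Ka} on $\Z^d$. For $d=2$ and periods that are distinct odd primes, it is shown in \cite{GKT} that the Bloch variety determines a generic potential up to translation and reflection. For recent work on this problem, see \cite{CFK,S}.

Much less is known at \emph{one} energy. B\"attig, Kn\"orrer and Trubowitz \cite{BKT} proved a rigidity theorem for separable potentials on $\R^3$. Liu \cite{L2} introduced the problem on $\Z^d$ with pairwise coprime periods, under the name \emph{Fermi isospectrality}. He proved that for $d\geq3$ a real potential that shares a Fermi variety with a real separable potential is separable, and one that shares a Fermi variety with the zero potential is zero. For $d=2$ there are partial analogues \cite{L3}, but Brysiewicz, Faust and Liu \cite{BFL} found that the second statement is false. These theorems concern special potentials. To our knowledge, it was not known in any dimension whether one Fermi variety determines a typical potential on $\Z^d$.

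We show that it does in every dimension $d\geq 3$. The difficulty is that the usual invariants, such as traces of powers of the Floquet matrix, require the energy to vary. Without them there is no evident bound on a complex potential with a given Fermi variety, so one cannot compare two such potentials in a limit of large or small coupling. We get around this in four steps.
\begin{enumerate}
\item[1.] From the asymptotics of the Fermi variety, extract polynomial invariants of the potential that do not depend on the energy.
\item[2.] Prove that these invariants leave only finitely many candidates for a generic potential.
\item[3.] Observe that the list of candidates is the same at all energies. Hence, away from finitely many energies, a candidate with the right Fermi variety has the right Bloch variety.
\item[4.] Recover the potential from the Bloch variety.
\end{enumerate}

The use of asymptotics follows \cite{B,L1,FLM}. The linear and quadratic invariants in Step~1 are essentially those of \cite{L2}, and the appearance of lower-dimensional Bloch varieties at infinity goes back to \cite{B,BKT,L2}. The quadratic invariants do not see the phases of the Fourier coefficients. The new ingredients are a cubic invariant, the proof that it fixes the phases up to finitely many choices, and the passage from one energy to all energies in Step~3. Step~4 is in the spirit of \cite{Ka,GKT}. We prove the form we need and do not claim it as new.

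The paper is organized as follows. Section~\ref{sec:setting} states the main results. Section~\ref{sec:floquet} derives the invariants, and Section~\ref{sec:proofs} proves the main theorems. Sections~\ref{sec:real} and \ref{sec:decorated} contain the applications to real Fermi surfaces and to decorated lattices.

\section{Setting and Statement of Main Results}\label{sec:setting}

Unless stated otherwise, we assume that
\begin{equation}\label{eq:standing}
d\geq 3,\qquad q_1,\ldots,q_d\geq 3,\qquad \gcd(q_i,q_j)=1\quad\text{for } i\neq j.
\end{equation}
Put $\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$, $W=\Z^d/\Gamma$ and $Q=q_1\cdots q_d$. A \emph{potential} is a $\Gamma$-periodic function $V:\Z^d\to\C$, which we regard as a point of $\C^W$. We study $H_V=\Delta+V$, where
\[
[\Delta\psi](n)=\sum_{j=1}^d\big(\psi(n+e_j)+\psi(n-e_j)\big).
\]
Let $\C^\star=\C\setminus\{0\}$. For $x\in(\C^\star)^d$, the \emph{Floquet matrix} $H_V(x)$ is the restriction of $H_V$ to the $Q$-dimensional space of functions with $\psi(n+q_je_j)=x_j\psi(n)$ for all $n$ and $j$. Set
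\[
\cP_V(x,\lambda)=\det(H_V(x)-\lambda),\qquad
F_\lambda(V)=\{x\in(\C^\star)^d:\cP_V(x,\lambda)=0\}.
\]
The set $F_\lambda(V)$ is the \emph{Fermi variety} at the energy $\lambda\in\C$.

\begin{definition}
Potentials $V$ and $V'$ are \emph{equivalent} if $V'(n)=V(\epsilon n+a)$ for some $\epsilon\in\{\pm1\}$ and $a\in\Z^d$. We say that $V$ is \emph{determined at the energy} $\lambda$ if every $V'\in\C^W$ with $F_\lambda(V')=F_\lambda(V)$ is equivalent to $V$. A statement holds for \emph{generic} $V$ if it holds outside the zero set of a nonzero polynomial on $\C^W$.
\end{definition}

Equivalent potentials have the same $\cP_V$, since a translation conjugates the Floquet matrix and a reflection conjugates it to its transpose. A generic statement holds, in particular, on an open dense set of real potentials of full measure.

\begin{theorem}\label{thm1}
Assume \eqref{eq:standing}. For generic $V$ the following hold.
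\begin{enumerate}
\item[(a)] Only finitely many $V'\in\C^W$ satisfy $F_\lambda(V')=F_\lambda(V)$ for some $\lambda\in\C$.
\item[(b)] $V$ is determined at all but finitely many energies $\lambda\in\C$.
\end{enumerate}
\end{theorem}

In higher dimensions there are no exceptional energies.

\begin{theorem}\label{thm2}
Assume \eqref{eq:standing} and $d\geq4$. Then a generic $V$ is determined at every energy $\lambda\in\C$.
\end{theorem}

\begin{remark}
(1) Nothing is assumed about $V'$ except its periods. The energy need not be known either. Since $F_{\lambda'}(V')=F_\lambda(V'-\lambda'+\lambda)$, the variety determines $V-\lambda$ up to equivalence.

(2) Some potentials must be excluded. If $V(n)=\sum_jV_j(n_j)$ and each $V_j$ is injective on $\Z/q_j\Z$, then reflecting $V_1$ alone gives an inequivalent potential with the same $\cP_V$.

(3) We do not know whether exceptional energies occur for generic $V$ when $d=3$. We make no claim for $d=2$ or for periods that are not pairwise coprime.
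\end{remark}

We will use the following result.

\begin{theorem}[Liu \cite{L1}]\label{thm:liu}
Assume \eqref{eq:standing}. For every $V\in\C^W$ and $\lambda\in\C$, the Laurent polynomial $\cP_V(\cdot,\lambda)$ is irreducible.
\end{theorem}

\section{Floquet Transform and Asymptotics of the Fermi Variety}\label{sec:floquet}

Products and quotients of vectors are taken coordinatewise. Let
\[
G=\{\zeta\in\C^d:\zeta_j^{q_j}=1\text{ for all }j\}.
\]
This is a group with identity $\one=(1,\ldots,1)$, and the inverse of $\zeta$ is $\bar\zeta$. By coprimality,
\begin{equation}\label{eq:coprime}
\text{two coordinates of }\zeta\in G\text{ are equal only if both equal }1.
\end{equation}
Put $\supp\zeta=\{j:\zeta_j\neq1\}$, and let $G_A=\{\zeta\in G:\supp\zeta\subseteq A\}$ for $A\subseteq\{1,\ldots,d\}$. We call $\zeta$ \emph{axial} if $|\supp\zeta|\leq1$.

Expand $V(n)=\sum_{\zeta\in G}v_\zeta\zeta^n$, where $\zeta^n=\zeta_1^{n_1}\cdots\zeta_d^{n_d}$. The $v_\zeta$ are linear coordinates on $\C^W$. The average of $V$ over the variables $n_i$, $i\notin A$, is
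\[
V_A(n)=\sum_{\zeta\in G_A}v_\zeta\zeta^n.
\]
It is a periodic potential on $\Z^A$ and has its own polynomial $\cP_{V_A}$.

For $z\in(\C^\star)^d$, write $\tcp_V(z,\lambda)=\cP_V((z_1^{q_1},\ldots,z_d^{q_d}),\lambda)$ and $p(z)=\sum_j(z_j+z_j^{-1})$. Computing the Floquet matrix in the basis $n\mapsto(\zeta z)^n$, $\zeta\in G$, gives
\begin{equation}\label{eq:fourier}
\tcp_V(z,\lambda)=\det\Big(\diag\big(p(\zeta z)+v_\one-\lambda\big)_{\zeta\in G}+B\Big),
\end{equation}
where $B$ has zero diagonal and $B(\zeta,\eta)=v_{\zeta/\eta}$ for $\zeta\neq\eta$. For $S\subseteq G$, let $B_S$ be the principal submatrix indexed by $S$.

\begin{lemma}\label{lem:poly}
If $F_\lambda(V)\subseteq F_\lambda(V')$, then $\cP_{V'}(\cdot,\lambda)=\cP_V(\cdot,\lambda)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:liu}, $\cP_V(\cdot,\lambda)$ divides $\cP_{V'}(\cdot,\lambda)$. By \eqref{eq:fourier}, the terms of highest and lowest degree in $x_j$ of both polynomials are $\pm x_j^{Q/q_j}$ and $\pm x_j^{-Q/q_j}$, with signs independent of the potential. Hence the quotient is $1$.
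\end{proof}

The homogeneous part of highest degree of $\tcp_V(\cdot,\lambda)$ is the product of the linear forms
\[
r_\zeta(y)=\zeta_1y_1+\cdots+\zeta_dy_d,\qquad \zeta\in G.
\]
By \eqref{eq:coprime}, no two of them are proportional. Let $\Pi=\{y\in\C^d:r_\one(y)=0\}$.

\begin{lemma}\label{lem:forms}
Let $\zeta,\eta\in G\setminus\{\one\}$ be distinct. The vectors $\one,\zeta,\eta$ are linearly dependent if and only if $\zeta,\eta\in G_{\{j\}}$ for some $j$. Thus $r_\zeta|_\Pi$ and $r_\eta|_\Pi$ are proportional in this case only.
\end{lemma}

\begin{proof}
If both vectors are axial, the claim follows from the independence of $\one,e_i,e_j$ for $i\neq j$. Suppose that $\zeta$ is not axial and that the three vectors are dependent. Neither $\zeta$ nor $\eta$ is a multiple of $\one$, so $\eta=\alpha\one+\beta\zeta$ with $\beta\neq0$. By \eqref{eq:coprime} and $d\geq3$, the coordinates of $\zeta$ take at least three values. The map $s\mapsto\alpha+\beta s$ sends these three points of the unit circle into the unit circle, so it preserves that circle. Hence $\alpha=0$ and $\eta/\zeta=\beta\one$. Now \eqref{eq:coprime} gives $\eta=\zeta$, a contradiction.
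\end{proof}

\begin{lemma}\label{lem:average}
If $F_\lambda(V')=F_\lambda(V)$ and $1\leq|A|\leq d-2$, then $\cP_{V'_A}(\cdot,\mu)=\cP_{V_A}(\cdot,\mu)$ for every $\mu\in\C$.
\end{lemma}

\begin{proof}
At least two indices lie outside $A$. By \eqref{eq:coprime} we can therefore choose nonzero numbers $y_i$, $i\notin A$, such that
\[
\sum_{i\notin A}y_i=0,\qquad c_\zeta:=\sum_{i\notin A}\zeta_iy_i\neq0\quad\text{for all }\zeta\in G\setminus G_A.
\]
Fix $z_A=(z_i)_{i\in A}$, put $z_i=Ry_i+(\lambda-\mu)/(d-|A|)$ for $i\notin A$, and let $R\to\infty$. In \eqref{eq:fourier}, the diagonal entry at $\zeta\notin G_A$ is $Rc_\zeta+O(1)$, and the off-diagonal entries are constant. The block indexed by $G_A$ converges to the matrix in \eqref{eq:fourier} for $V_A$ at $(z_A,\mu)$. Thus
\[
\lim_{R\to\infty}R^{|G_A|-Q}\,\tcp_V(z,\lambda)=\tcp_{V_A}(z_A,\mu)\prod_{\zeta\notin G_A}c_\zeta.
\]
The claim follows from Lemma~\ref{lem:poly}.
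\end{proof}

We can now define the invariants. Put
\begin{equation}\label{eq:IC}
I_\zeta=v_\zeta v_{\bar\zeta},\qquad C_V(y)=\sum_{|S|=3}\det B_S\prod_{\zeta\notin S}r_\zeta(y).
\end{equation}
Let $\Theta(V)$ be the finite list consisting of
\begin{enumerate}
\item[(i)] the coefficients of the polynomials $\cP_{V_{\{j\}}}(x_j,\mu)$, $1\leq j\leq d$;
\item[(ii)] the numbers $I_\zeta$ for all non-axial $\zeta$;
\item[(iii)] the coefficients of the polynomial $C_V(y)$.
\end{enumerate}
Then $\Theta$ is a polynomial map on $\C^W$, and its definition does not involve $\lambda$.

\begin{prop}\label{prop:invariants}
If $F_\lambda(V')=F_\lambda(V)$ for some $\lambda\in\C$, then $\Theta(V')=\Theta(V)$.
\end{prop}

\begin{proof}
Call a quantity \emph{shared} if it is the same for $V$ and $V'$. By Lemmas~\ref{lem:poly} and \ref{lem:average}, $\tcp_V(\cdot,\lambda)$ and the entries (i) are shared. Put $E=v_\one-\lambda$ and
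\[
\rho_\zeta=t\big(p(\zeta y/t)+E\big)=r_\zeta(y)+tE+t^2\sum_{j}(\zeta_jy_j)^{-1}.
\]
Expanding \eqref{eq:fourier} in principal minors gives
\begin{equation}\label{eq:minors}
t^Q\tcp_V(y/t,\lambda)=\sum_{S\subseteq G}t^{|S|}\det B_S\prod_{\zeta\notin S}\rho_\zeta.
\end{equation}
The terms with $|S|=1$ vanish, so the coefficient of $t$ is $E\sum_\zeta\prod_{\eta\neq\zeta}r_\eta$. The sum is a nonzero polynomial, as one sees by restricting it to $\Pi$. Hence $E$, $v_\one$ and all $\rho_\zeta$ are shared. Dividing \eqref{eq:minors} by $\prod_\zeta\rho_\zeta$, we obtain the shared power series
\begin{equation}\label{eq:series}
1-\frac{t^2}{2}\sum_{\theta\neq\one}I_\theta\,g_\theta(y,t)+t^3\frac{C_V(y)}{\prod_\zeta r_\zeta(y)}+O(t^4),
\end{equation}
where
\[
g_\theta(y,t)=\sum_{\zeta\in G}\frac{1}{(r_\zeta+tE)(r_{\zeta\theta}+tE)}.
\]
Multiply the coefficient of $t^2$ by $r_\one$ and restrict to $\Pi$. The result is $-\sum_{\theta\neq\one}I_\theta/r_\theta$. If $\theta$ is not axial, Lemma~\ref{lem:forms} shows that only one term of this sum has a pole along $\{r_\theta=0\}$. Hence the entries (ii) are shared.

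Now let $\theta\in G_{\{j\}}\setminus\{\one\}$. Then $r_{\zeta\theta}-r_\zeta=\zeta_j(\theta_j-1)y_j$, so
\[
g_\theta=\sum_{\zeta}\frac{1}{\zeta_j(\theta_j-1)y_j}\left(\frac1{r_\zeta+tE}-\frac1{r_{\zeta\theta}+tE}\right)
=-\sum_\zeta\frac{1}{\zeta_jy_j(r_\zeta+tE)}.
\]
The last expression depends on $j$ but not on $\theta$. Thus the axial $I_\theta$ enter the second term of \eqref{eq:series} only through the sums
\[
\sum_{\theta\in G_{\{j\}}\setminus\{\one\}}I_\theta=\frac1{q_j}\sum_{n\in\Z/q_j\Z}V_{\{j\}}(n)^2-v_\one^2.
\]
These sums are shared, because the square of the Floquet matrix of $V_{\{j\}}$ has trace $2q_j+\sum_nV_{\{j\}}(n)^2$, and this trace is determined by (i). So the entire second term of \eqref{eq:series} is shared. Subtracting it and taking the coefficient of $t^3$ shows that $C_V$ is shared.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

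\subsection{Technical Lemmas}

Among any three of the periods, at least one is coprime to $6$. Let $K_j=\Q(e^{2\pi\iop q_j/Q})$. This field contains $\zeta_i$ for all $\zeta\in G$ and $i\neq j$.

\begin{lemma}\label{lem:roots}
If $\gcd(q_j,6)=1$, then any set of at most four $q_j$-th roots of unity is linearly independent over $K_j$.
\end{lemma}

\begin{proof}
We use Mann's theorem \cite{M}. It states that if $\sum_{s=1}^ka_s\xi_s=0$, where the $a_s$ are nonzero rationals, the $\xi_s$ are roots of unity and no proper nonempty subsum vanishes, then the order of each $\xi_s/\xi_{s'}$ divides the product of the primes up to $k$. For $k\leq4$ this order divides $6$, which is impossible for distinct $q_j$-th roots of unity. This proves independence over $\Q$. Since $\gcd(q_j,Q/q_j)=1$, the fields $\Q(e^{2\pi\iop/q_j})$ and $K_j$ are linearly disjoint over $\Q$, and independence over $K_j$ follows.
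\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:finite}
For generic $V$, the set $\{V'\in\C^W:\Theta(V')=\Theta(V)\}$ is finite.
\end{lemma}

\begin{proof}
By the theorem on the dimension of fibers, it suffices to show that the field $\C(\Theta)$ generated by the entries of $\Theta$ has transcendence degree $Q$. The coefficients of $\mu^0,\ldots,\mu^{q_j-1}$ in $\cP_{V_{\{j\}}}(1,\mu)$ are algebraically independent, since their parts of highest degree are, up to sign, the elementary symmetric functions of the values of $V_{\{j\}}$ (compare \cite{F}). Hence the $v_\zeta$ with $\zeta$ axial are algebraic over $\C(\Theta)$. Let $\mathbb{K}$ be the field obtained by adjoining them. We will find $Q$ algebraically independent polynomials in $\mathbb{K}$.

\smallskip
\emph{Step 1: Residues of the cubic invariant.}
The group $G$ is cyclic, with generator $\omega=(e^{2\pi\iop/q_1},\ldots,e^{2\pi\iop/q_d})$. For $n\in\Z/Q\Z$, write
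\[
u_n=v_{\omega^n},\qquad \ell_n=r_{\omega^n}|_\Pi,
\]
and call $n$ axial if $\omega^n$ is. The least positive axial integer is $n_0=Q/\max_jq_j$, and $2<n_0<Q/2$. Put
\[
\cN=\{n:1\leq n<Q/2,\ n\text{ not axial}\},\qquad \cN'=(\cN\setminus\{1\})\cup\{n_0\}.
\]
If $Q$ is even, then $Q/2$ is axial. So the non-axial residues are exactly the $2|\cN|$ residues $\pm n$ with $n\in\cN$. Also $|\cN'|=|\cN|$.

For distinct $\one,\eta,\zeta$ we have
\begin{equation}\label{eq:3minor}
\det B_{\{\one,\eta,\zeta\}}=v_\eta v_{\zeta/\eta}v_{\bar\zeta}+v_{\bar\eta}v_{\eta/\zeta}v_\zeta.
\end{equation}
On $\Pi$, only the sets $S$ containing $\one$ contribute to \eqref{eq:IC}. Therefore
\begin{equation}\label{eq:J}
\frac{C_V|_\Pi}{\prod_{n\neq0}\ell_n}=\sum_{\substack{a+b+c=0\\ a,b,c\neq0}}\frac{u_au_bu_c}{\ell_a\ell_{-c}},
\end{equation}
where the sum is over ordered triples in $\Z/Q\Z$. Let $J(y)$ be this sum with the terms in which $a,b,c$ are all axial removed. It is a polynomial in the $u_n$ whose coefficients are rational functions on $\Pi$. By Lemma~\ref{lem:forms}, $\ell_a$ and $\ell_{-c}$ are not proportional in any remaining term. Hence $\ell_nJ$ restricts to a rational function on
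\[
\Pi_n=\{y\in\Pi:\ell_n(y)=0\},
\]
a space of dimension $d-2\geq1$. For $n\in\cN'$, let $J_n$ be the value of $\ell_nJ$ at a generic point of $\Pi_n$. It is a linear combination of the entries (iii) and of monomials in the axial variables, so $J_n\in\mathbb{K}$.

A term of \eqref{eq:J} contributes to $J_n$ only if $\ell_a$ or $\ell_{-c}$ is proportional to $\ell_n$. Write $|k|$ for the distance from $k$ to $Q\Z$. By Lemma~\ref{lem:forms} and the minimality of $n_0$,
\begin{equation}\label{eq:contains}
\text{every monomial of }J_n\text{ contains a variable }u_k\text{ with }|k|\geq n.
\end{equation}

\smallskip
\emph{Step 2: The monomial $M_n=u_1u_{n-1}u_{-n}$ occurs in $J_n$.}
For $n\in\cN'$, the coefficient of $M_n$ in $J$ is
\begin{equation}\label{eq:coefficient}
\frac1{\ell_n}\left(\frac1{\ell_1}+\frac1{\ell_{n-1}}\right)
+\frac1{\ell_{-n}}\left(\frac1{\ell_{-1}}+\frac1{\ell_{1-n}}\right)
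+\frac1{\ell_1\ell_{1-n}}+\frac1{\ell_{-1}\ell_{n-1}},
\end{equation}
or half of this if $n=2$.

Suppose first that $n\neq n_0$. Then $n$ is not axial, and none of $-n$, $\pm1$, $\pm(n-1)$ is congruent to $n$. So we must show that $1/\ell_1+1/\ell_{n-1}$ is not identically zero on $\Pi_n$. If it were, we would have
\begin{equation}\label{eq:relation}
\omega+\omega^{n-1}=\alpha\one+\beta\omega^n
\end{equation}
for some $\alpha,\beta\in\C$. Choose $j$ with $\gcd(q_j,6)=1$. By \eqref{eq:coprime}, the coordinates $\omega_i^n$, $i\neq j$, are not all equal. Solving two of the corresponding equations in \eqref{eq:relation} shows that $\alpha,\beta\in K_j$. The $j$-th equation is
\[
\omega_j+\omega_j^{n-1}=\alpha+\beta\omega_j^n.
\]
By Lemma~\ref{lem:roots}, each root of unity has the same total coefficient on both sides. The root $\omega_j\neq1$ has a positive coefficient on the left, so $\omega_j^n=\omega_j$, and then $\alpha=\beta=1$. Now \eqref{eq:relation} says that $(\omega_i-1)(1-\omega_i^{n-1})=0$ for all $i$. Hence $Q$ divides $n-1$, contrary to $2\leq n<Q/2$.

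Suppose next that $n=n_0$, with $\omega^n\in G_{\{j\}}$, and put $\xi=\omega_j^n$. Then $\ell_{\pm n}=(\xi^{\pm1}-1)y_j$. The residues $\pm1$ and $\pm(n-1)$ are not axial, so the other forms in \eqref{eq:coefficient} are nonzero on $\Pi_n=\Pi\cap\{y_j=0\}$. On this space $\ell_{n-1}=\ell_{-1}$ and $\ell_{1-n}=\ell_1$. Thus $y_j$ times \eqref{eq:coefficient} restricts to
\[
\left(\frac1{\xi-1}+\frac1{\xi^{-1}-1}\right)\left(\frac1{\ell_1}+\frac1{\ell_{-1}}\right)
=-\frac{2\sum_{i\neq j}\cos(2\pi/q_i)\,y_i}{\ell_1\ell_{-1}}.
\]
This is not identically zero on $\Pi_n$, because the numbers $\cos(2\pi/q_i)$, $i\neq j$, are distinct and there are at least two of them.

\smallskip
\emph{Step 3: Leading monomials.}
Give $u_1$ the weight $Q$, and give every other $u_k$ the weight $-|k|$. The monomials in \eqref{eq:J} that do not contain $u_1$ have negative weight. Those that contain $u_1$ are
\[
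M_m=u_1u_{m-1}u_{-m},\qquad 2\leq m\leq(Q+1)/2.
\]
The weight of $M_m$ is $2Q-2$ for $m=2$, is $Q-2m+1$ for $3\leq m\leq Q/2$, and is $1$ for $m=(Q+1)/2$ when $Q$ is odd. These weights are positive and strictly decreasing in $m$. By \eqref{eq:contains}, no $M_m$ with $m<n$ occurs in $J_n$. By Step~2, $M_n$ is therefore the unique monomial of largest weight in $J_n$.

\smallskip
\emph{Step 4: Independence.}
Consider the following $Q$ elements of $\mathbb{K}$:
\begin{equation}\label{eq:list}
u_n\quad(n\text{ axial}),\qquad u_nu_{-n}\quad(n\in\cN),\qquad J_n\quad(n\in\cN').
\end{equation}
We claim that the exponent vectors of their leading monomials are linearly independent. Let $\kappa\in\R^{\Z/Q\Z}$ be orthogonal to all of them. Then $\kappa_n=0$ for axial $n$, $\kappa_{-n}=-\kappa_n$ for all $n$, and
\[
\kappa_n=\kappa_{n-1}+\kappa_1\qquad(n\in\cN').
\]
Since $\cN'$ contains $2,\ldots,n_0$, we get $0=\kappa_{n_0}=n_0\kappa_1$. Induction on $n$ now gives $\kappa_n=0$ for $1\leq n<Q/2$. So $\kappa=0$, which proves the claim.

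It follows that distinct monomials in the polynomials \eqref{eq:list} have distinct leading monomials. In a nontrivial linear combination of them, the terms of largest weight therefore cannot cancel. So the polynomials \eqref{eq:list} are algebraically independent.
\end{proof}

The last lemma recovers the potential from the Bloch variety. Here we allow $d=2$, and coprimality is not used.

\begin{lemma}\label{lem:floquet}
Let $d\geq2$ and $q_1,\ldots,q_d\geq3$. For generic $V$, every $V'\in\C^W$ with $\cP_{V'}(x,\lambda)=\cP_V(x,\lambda)$ for all $x$ and $\lambda$ is equivalent to $V$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, the set of $V$ for which the conclusion fails is constructible. If the lemma is false, this set contains $\{f\neq0\}$ for some nonzero polynomial $f$. Choose $U\in\C^W$ whose values are algebraically independent over $\Q$ and at which the highest homogeneous part of $f$ is nonzero. For every large integer $t$ there is then $X_t\in\C^W$, not equivalent to $U$, with
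\begin{equation}\label{eq:large}
\cP_{tX_t}=\cP_{tU}.
\end{equation}

Let $\phi_t(X)\in\C^Q$ list the non-leading coefficients of the characteristic polynomial of $t^{-1}H_{tX}(\one)$. Up to sign, its $k$-th entry is the $k$-th elementary symmetric function of $X$, plus terms of lower degree with coefficients $O(1/t)$. By \eqref{eq:large}, $\phi_t(X_t)=\phi_t(U)$. The sequence $X_t$ is bounded, since otherwise a limit point of $X_t/\|X_t\|$ would be a nonzero vector whose elementary symmetric functions all vanish. Passing to a subsequence, we get $X_t\to U\circ\pi$ for a permutation $\pi$ of $W$. We show that $\pi(n)=\epsilon n+a$.

Expanding the determinant over permutations gives
\[
\cP_V(x,0)=\sum_{\cC}\sgn(\cC)\,x^{[\cC]}\prod_{n\notin\cC}V(n).
\]
Here $\cC$ runs over families of disjoint oriented cycles in the graph $W$, and $q_j[\cC]_j$ is the total displacement of $\cC$ in the direction $e_j$. A family with $[\cC]=m$ has at least $\sum_j|m_j|q_j$ vertices. Let $c_m(V)$ be the contribution to the coefficient of $x^m$ from the families with exactly this many vertices. Taking highest powers of $t$ in \eqref{eq:large} gives $c_m(U\circ\pi)=c_m(U)$. By algebraic independence, $c_m(V\circ\pi)=c_m(V)$ for all $V$.

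For $m=e_i$, the families in question are the lines in direction $i$. So $\pi$ permutes these lines for every $i$, and hence $\pi(n)=(\pi_1(n_1),\ldots,\pi_d(n_d))$.

Next let $m=e_i+e_j$ with $i\neq j$. A family in question consists either of two disjoint lines, in directions $i$ and $j$, or of a \emph{staircase}: one cycle with $q_i$ steps $e_i$ and $q_j$ steps $e_j$. Only the staircases lie in a single plane parallel to $e_i$ and $e_j$, and they all have the same sign. Hence $\pi_i\times\pi_j$ permutes the vertex sets of staircases in $\Z/q_i\Z\times\Z/q_j\Z$.

A staircase meets each row $\{n_j=k\}$ in a cyclic interval, and this interval ends at the value of $n_i$ where the interval in row $k+1$ begins. Since $q_i,q_j\geq3$, for each $s$ there is a staircase that meets row $0$ in $\{s,s+1\}$ and row $1$ in $\{s+1,s+2\}$. So $\pi_i$ maps adjacent pairs to adjacent pairs, which means that $\pi_i(s)=\epsilon_is+a_i$ with $\epsilon_i=\pm1$. The same holds for $\pi_j$. Translations and $n\mapsto-n$ permute the vertex sets of staircases. If $\epsilon_i\neq\epsilon_j$, so would $(n_i,n_j)\mapsto(-n_i,n_j)$. Some staircase would then meet row $0$ in $\{-1,0\}$ and row $1$ in $\{-2,-1\}$. This requires $0\equiv-2\pmod{q_i}$, which is false. So all $\epsilon_i$ are equal, as claimed.

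After replacing $X_t$ by an equivalent potential, we may thus assume that $X_t\to U$. The maps $\phi_t$ converge locally uniformly, with their derivatives, to the map given by the signed elementary symmetric functions. The differential of that map is invertible at $U$, because the values of $U$ are distinct. Hence $\phi_t$ is injective on a fixed ball about $U$ for all large $t$. This gives $X_t=U$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $V$ satisfy the conclusions of Lemmas~\ref{lem:finite} and \ref{lem:floquet}. By Proposition~\ref{prop:invariants}, every $V'$ with $F_\lambda(V')=F_\lambda(V)$ for some $\lambda$ lies in the finite set $\Theta^{-1}(\Theta(V))$. This proves (a).

Let $V'$ be an element of this finite set that is not equivalent to $V$. By Lemma~\ref{lem:floquet}, some coefficient of $\cP_{V'}-\cP_V$, viewed as a Laurent polynomial in $x$, is a nonzero polynomial in $\lambda$. By Lemma~\ref{lem:poly}, $F_\lambda(V')=F_\lambda(V)$ can hold only at its roots. Taking the union over the finitely many $V'$ proves (b).
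\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume that each $V_{\{i,j\}}$ satisfies the conclusion of Lemma~\ref{lem:floquet} and that each $V_{\{i\}}$ is injective on $\Z/q_i\Z$. These conditions are generic, since $V\mapsto V_A$ is linear and surjective. We will impose finitely many further generic conditions, none of which involves $\lambda$. Suppose that $F_\lambda(V')=F_\lambda(V)$, and let $v'_\zeta$ be the Fourier coefficients of $V'$.

Since $d\geq4$, Lemmas~\ref{lem:average} and \ref{lem:floquet} give, for each pair $i\neq j$,
\[
V'_{\{i,j\}}(n_i,n_j)=V_{\{i,j\}}(\epsilon n_i+a_i,\epsilon n_j+a_j),
\]
where $\epsilon,a_i,a_j$ may depend on the pair. Averaging over $n_j$ gives $V'_{\{i\}}(n_i)=V_{\{i\}}(\epsilon n_i+a_i)$. As $V_{\{i\}}$ is injective and $q_i\geq3$, this equation determines $\epsilon$ and $a_i$ modulo $q_i$. So one sign $\epsilon$ and one vector $a$ serve for all pairs. After replacing $V'$ by an equivalent potential, we have $v'_\zeta=v_\zeta$ whenever $|\supp\zeta|\leq2$.

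We prove that $v'_\zeta=v_\zeta$ for all $\zeta$ by induction on $|\supp\zeta|$. Let $|\supp\zeta|\geq3$. Choose $j\in\supp\zeta$ with $\gcd(q_j,6)=1$, and choose another $i\in\supp\zeta$. Let $\eta\in G_{\{i,j\}}$ satisfy
\begin{equation}\label{eq:eta}
\eta_i=\zeta_i,\qquad \eta_j\notin\{1,\zeta_j\},
\end{equation}
and put $S=\{\one,\eta,\zeta\}$.

We claim that the linear span of $S$ contains no other element of $G$. Let $\theta=\alpha\one+\beta\eta+\gamma\zeta\in G$. Delete the $j$-th coordinate, which leaves $d-1\geq3$ coordinates. Then $\eta$ becomes axial and different from $\one$, while $\zeta$ remains non-axial. By Lemma~\ref{lem:forms}, the three shortened vectors are linearly independent. Hence $\alpha,\beta,\gamma\in K_j$. In the $j$-th coordinate, $1,\eta_j,\zeta_j$ are distinct, so Lemma~\ref{lem:roots} shows that $(\alpha,\beta,\gamma)$ is a standard basis vector. Thus $\theta\in S$.

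By the claim, there is a point $y$ at which $r_\theta(y)=0$ exactly for $\theta\in S$. At this point, $C_V(y)=\det B_S\prod_{\theta\notin S}r_\theta(y)$. By Proposition~\ref{prop:invariants}, the minor \eqref{eq:3minor} is therefore the same for $V$ and $V'$. Both $\eta$ and $\zeta/\eta$ have smaller support than $\zeta$, so the inductive hypothesis gives
\begin{equation}\label{eq:linear}
v_\eta v_{\zeta/\eta}\,(v'_{\bar\zeta}-v_{\bar\zeta})+v_{\bar\eta}v_{\eta/\zeta}\,(v'_\zeta-v_\zeta)=0.
\end{equation}
Since $q_j\geq5$, there is a second element $\chi\neq\eta$ of $G_{\{i,j\}}$ satisfying \eqref{eq:eta}. The two equations \eqref{eq:linear} have determinant
\[
v_\eta v_{\zeta/\eta}v_{\bar\chi}v_{\chi/\zeta}-v_{\bar\eta}v_{\eta/\zeta}v_\chi v_{\zeta/\chi}.
\]
The variable $v_\eta$ does not occur in the second monomial. Indeed, $\bar\eta\neq\eta$ because $q_j$ is odd, and the $i$-th coordinates of $\eta/\zeta$ and $\zeta/\chi$ equal $1$. So the determinant is a nonzero polynomial in $V$. For generic $V$ these determinants are nonzero for all $\zeta$, and we obtain $v'_\zeta=v_\zeta$.
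\end{proof}

\section{Applications to Real Fermi Surfaces}\label{sec:real}

For real $V$ and $\lambda$, the \emph{real Fermi surface} is the intersection of $F_\lambda(V)$ with the torus $\mathbb{T}^d=\{|x_1|=\cdots=|x_d|=1\}$. If $\lambda$ is in the interior of a spectral band, this real-algebraic set separates $\mathbb{T}^d$, so it contains a real-analytic submanifold of dimension $d-1$; compare \cite{KV}. Finitely many points of such a submanifold already determine the potential.

\begin{coro}\label{cor:points}
Let $V$ be determined at the energy $\lambda$, as in Theorem~\ref{thm1} or \ref{thm2}. Let $M\subseteq F_\lambda(V)\cap\mathbb{T}^d$ be a connected real-analytic submanifold of dimension $d-1$. Then almost every $(x^{(0)},\ldots,x^{(Q)})\in M^{Q+1}$ has the following property. If $V'\in\C^W$, $\lambda'\in\C$, and $F_{\lambda'}(V')$ contains $x^{(0)},\ldots,x^{(Q)}$, then $V'-\lambda'$ is equivalent to $V-\lambda$.
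\end{coro}

\begin{proof}
By adding a constant to $V'$, we may take $\lambda'=\lambda$. Let $Y_0$ be the Zariski open set of all $V'$ with $\cP_{V'}(\cdot,\lambda)\neq\cP_V(\cdot,\lambda)$. For $V'\in Y_0$, Lemma~\ref{lem:poly} and Theorem~\ref{thm:liu} show that $F_\lambda(V')\cap F_\lambda(V)$ has complex dimension at most $d-2$. Such a set cannot contain the totally real manifold $M$. By analyticity, $\cP_{V'}(\cdot,\lambda)$ is nonzero almost everywhere on $M$.

Define
\[
Y_{s+1}=\{V'\in Y_s:\cP_{V'}(x^{(s)},\lambda)=0\},\qquad 0\leq s\leq Q.
\]
Given $x^{(0)},\ldots,x^{(s-1)}$, pick one potential in each irreducible component of $Y_s$. For almost every $x^{(s)}$, none of these potentials lies in $Y_{s+1}$. Then $Y_{s+1}$ is empty or has smaller dimension than $Y_s$. The condition $Y_{Q+1}=\emptyset$ is constructible in the points $x^{(s)}$, hence measurable. Since $\dim Y_0=Q$, Fubini's theorem shows that it holds almost everywhere on $M^{Q+1}$. When it holds, every $V'$ whose Fermi variety contains the $Q+1$ points has $F_\lambda(V')=F_\lambda(V)$ and so is equivalent to $V$.
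\end{proof}

The number of points is optimal to within one. Fewer than $Q$ points impose fewer than $Q$ equations on $V'\in\C^W$, so they leave a set of solutions of positive dimension through $V$.

\section{Applications to Decorated Lattices}\label{sec:decorated}

Fix a finite rooted graph and attach a copy of it, by its root, to every $n\in\Z^d$. Cycles give the decorated lattices considered in \cite{FLM}. Let $H$ be the adjacency operator of the resulting graph plus a $\Gamma$-periodic complex potential $V$ on all its vertices. Let $D_n$ be the restriction of $H$ to the non-root vertices of the copy at $n$, and let $b$ be the indicator vector of the neighbors of the root among these vertices. If $\lambda$ is not an eigenvalue of any $D_n$, the \emph{effective potential} is
\[
V^\lambda(n)=V(n)-b^\top(D_n-\lambda)^{-1}b,\qquad n\in\Z^d.
\]
Generically, this is exactly the information contained in one Fermi variety.

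\begin{coro}
Assume \eqref{eq:standing}. For generic $V$ on the decorated lattice and all but finitely many $\lambda$, the following holds. A $\Gamma$-periodic potential $U$ on the decorated lattice has the same Fermi variety as $V$ at $\lambda$ if and only if $U^\lambda$ is defined and equivalent to $V^\lambda$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:poly} and Chevalley's theorem, the potentials on $\Z^d$ that are not determined at the energy $0$ form a constructible set. By Theorem~\ref{thm1}, this set meets a generic line in the direction of the constant potentials in finitely many points. So some nonzero polynomial $R$ vanishes on it. The rational function $R(V^\lambda-\lambda)$ of $(V,\lambda)$ is nonzero, because the values of $V$ at the roots are free. Hence, for generic $V$ and all but finitely many $\lambda$, the potential $V^\lambda$ is defined and is determined at $\lambda$.

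By the Schur complement formula, the Floquet matrix of the decorated operator with potential $U$ has characteristic polynomial
\begin{equation}\label{eq:schur}
\cP_{U^\lambda}(x,\lambda)\prod_{n\in W}\det(D_n-\lambda)
\end{equation}
whenever the product is nonzero, where $D_n$ is now formed with $U$. In that case the Fermi variety is $F_\lambda(U^\lambda)$, and the assertion follows.

Suppose instead that the product vanishes. By \eqref{eq:schur} and continuity in $\lambda$, the characteristic polynomial then involves only powers $x_1^k$ with $|k|<Q/q_1$. So it is either zero or not divisible by the irreducible polynomial $\cP_{V^\lambda}(\cdot,\lambda)$. In both cases its zero set differs from $F_\lambda(V^\lambda)$.
\end{proof}

\end{document}
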